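\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{de}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title[Shift equivalence and flow equivalence]{An elementary proof that shift
equivalence implies flow equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Boyle's theorem that shift equivalent
nonnegative integer matrices define flow equivalent shifts of finite type. No
classification theorem for flow equivalence is used.
\end{abstract}

\maketitle
\tableofcontents

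\section{Introduction}

The mapping torus of a homeomorphism of a compact metrizable space carries a
natural flow. Two such homeomorphisms are called \emph{flow equivalent} when
some homeomorphism of their mapping tori carries the directed orbits of one
flow onto those of the other. They are called \emph{eventually conjugate} when
their $n$th powers are topologically conjugate for all large $n$.

We give a new proof of the following theorem of Boyle \cite{Boyle24}. Here
$\Z_+=\{0,1,2,\dots\}$.

\begin{thm}\label{main}
Suppose $A$ and $B$ are nonnilpotent square matrices over $\Z_+$ which are shift
equivalent over $\Z_+$. Then the edge shifts $\sigma_A$ and $\sigma_B$ are flow
equivalent.
\end{thm}

Up to conjugacy, a shift of finite type (SFT) is an edge shift, and eventual
conjugacy of edge shifts amounts to shift equivalence of their matrices over
$\Z_+$ \cite[Theorems 2.3.2 and 7.5.15]{LM}. So the theorem has a purely
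dynamical statement.

\begin{thm}
Eventually conjugate SFTs are flow equivalent.
\end{thm}

For irreducible matrices, Theorem \ref{main} has long been known as a
consequence of Franks' classification \cite{Franks}. The only earlier proof of
the general case known to us is Boyle's. From a shift equivalence he derives a
matrix identity, the polynomial shift equivalence (PSE) equation. He develops
a version of it for matrices partitioned by a poset, verifies a positivity
condition on the cokernels attached to cycle components, and then applies the
classification of reducible SFTs up to flow equivalence
\cite[Theorem 3.1]{Boyle02}. The flow equivalence itself comes from that last
theorem, which rests on a long analysis of positive factorizations.

The proof below constructs the flow equivalence directly, from the three
textbook facts listed in Section \ref{secBackground}. We put $A$ and $B$ on a
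common index set, as matrices $\hA$ and $\hB$ with the same edge shifts as $A$
and $B$. The PSE equation then says that $\hB-I$ comes from $\hA-I$ by row
operations alone. This lets us exchange the rows of $\hA$ for those of $\hB$
one component at a time. If the component is a cycle, we shrink it to a loop
and compare the two matrices by hand. If it has more than one cycle, we use an
extra vertex to create a row of ones. Multiples of this row can be added freely
to the other rows of the component, and after that nonnegativity no longer
restricts the row operations.

Several ingredients are borrowed. Equation \eqref{pse} is a transposed form of
Boyle's PSE equation \cite[Theorem 3.1]{Boyle24}, which he traces to an
argument of Fitting; we verify it again. The moves of Lemma \ref{move}, and the
plan of first making a matrix positive, are due to Franks \cite{Franks}, who
built on Parry and Sullivan \cite{PS}. They were developed further in
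\cite{Boyle02}, and row additions along paths also appear in \cite{AER}.
Theorem \ref{rowthm} is a one-sided substitute for the factorization theorem
of \cite{Boyle02}. The relation $\approx$ of Section \ref{secFiring} is, except
at sinks, the one defining the graph monoid of \cite{AMP}, and Lemma
\ref{state} is a variant of Esparza's reachability criterion for Petri nets
\cite{Esparza}. What we add is the exchange of rows component by component and
the short argument for Theorem \ref{rowthm}.

\section{Background}\label{secBackground}

Our general reference is \cite{LM}. Matrices are indexed by finite sets. A
$V\times V$ matrix $M$ over $\Z_+$ is regarded as a directed graph with $M(i,j)$
edges from $i$ to $j$, and $\sigma_M$ is the shift on the bi-infinite edge paths
of this graph. Vertices lying on no bi-infinite path can be added or deleted
without changing $\sigma_M$. We write $M\sim M'$ if $\sigma_M$ and $\sigma_{M'}$
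are flow equivalent.

A path may have length zero, but a cycle may not. A set $W\subset V$ is
\emph{closed} if every edge which starts in $W$ ends in $W$. A \emph{component}
is a class of mutually reachable vertices; so a component without a cycle is a
single vertex. The matrix $M$ is \emph{irreducible} if there is a path of
positive length from $i$ to $j$ for all $i,j$.

A \emph{shift equivalence} over $\Z_+$ from $A$ to $B$ consists of an integer
$\ell\geq 1$ and matrices $R,S$ over $\Z_+$ with
\begin{equation}\label{se}
RS=A^\ell,\qquad SR=B^\ell,\qquad AR=RB,\qquad SA=BS.
\end{equation}

We take the following facts for granted.

\begin{enumerate}
\item[(F1)] Let $T$ be a homeomorphism of a compact metrizable space $\Omega$,
and let $\Omega_0$ be a clopen set with $\Omega=\Omega_0\cup T^{-1}\Omega_0$.
Then $T$ is flow equivalent to its first return map on $\Omega_0$. (Rescale
the flow by the return time; see \cite{PS}.)

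\item[(F2)] Shift equivalence is an equivalence relation. A nonnilpotent matrix
over $\Z_+$ is shift equivalent to a zero-one matrix with a conjugate edge
shift, namely the matrix recording which edges can follow which
\cite[Chapters 2 and 7]{LM}.

\item[(F3)] The group $\mathrm{SL}(n,\Z)$ is generated by the matrices which add
one row to another.
\end{enumerate}

\section{Firing}\label{secFiring}

Let $M$ be a $V\times V$ matrix over $\Z_+$. We always write $L=M-I$, and
likewise $L'=M'-I$. Vectors are rows, a vertex $v$ is identified with its basis
vector, and $M_v$ is row $v$ of $M$. Thus $L_v=M_v-v$. Inequalities are
entrywise.

We think of $x\in\Z_+^V$ as a collection of chips on the vertices, and say that
$x$ \emph{contains} $v$ if $x\geq v$. In that case, to \emph{fire} $v$ is to
replace one chip $v$ by $M_v$, that is, to replace $x$ by $x+L_v$. For
$W\subset V$, write $x\approx_W y$ if $x$ and $y$ are joined by a finite sequence
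of firings of vertices of $W$ and reversals of such firings. This is the
smallest equivalence relation on $\Z_+^V$ which respects addition and satisfies
$v\approx_W M_v$ for all $v\in W$. In particular,
\begin{equation}\label{fireall}
x\approx_W xM \qquad\text{if } \supp x\subset W.
\end{equation}
If $x$ contains $v_0$ and $v_0\to\cdots\to v_k$ is a path, then firing
$v_0,\dots,v_{k-1}$ in turn produces a vector $\geq x-v_0+v_k$. We call this
\emph{pushing} a chip along the path.

\begin{lem}\label{move}
In each of the following cases, $M\sim M'$.
\begin{enumerate}
\item $M'$ differs from $M$ only in row $i$, and $M'_i\approx_W M_i$ for some set
$W$ with $i\notin W$.
\item $j\neq k$, $M(j,k)>0$, and $L'$ comes from $L$ by adding column $j$ to
column $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The rows indexed by $W$ do not change, so it is enough to treat one firing:
$M'_i=M_i+L_j$, where $j\neq i$ and there is an edge $e$ from $i$ to $j$. The
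graph of $M'$ comes from that of $M$ by deleting $e$ and adding, for each edge
$f$ leaving $j$, an edge $[ef]$ from $i$ to the end of $f$. As $e$ is not a loop,
a bi-infinite path of $M$ splits uniquely into words $ef$ and single edges other
than $e$. Hence $\sigma_{M'}$ is conjugate to the first return map of $\sigma_M$
on $\{\omega:\omega_{-1}\neq e\}$, and (F1) applies.

(2) Apply (1) to the transposes. Transposing a matrix inverts its edge shift,
and inverses of flow equivalent maps are flow equivalent.
\end{proof}

The next lemma is needed only for components which are cycles.

\begin{lem}\label{state}
Let $D$ be closed, and let $x,y,s\in\Z_+^V$ be supported in $D$, with $y=x+sL$.
Suppose every vertex of $\supp s$ which lies on a cycle is reachable from
$\supp x$. Then $x\approx_D y$.
\end{lem}

\begin{proof}
We use induction on the number of chips in $s$, the case $s=0$ being trivial.
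A vertex on a cycle which is reachable from $\supp x$ remains so after any
firing in $x$, so the reachability hypothesis persists below.

Suppose $x$ has no chip in $\supp s$. Then $y\geq 0$ gives $sM\geq s$ on
$\supp s$, so each vertex of $\supp s$ receives an edge from $\supp s$. Thus
$\supp s$ contains a cycle, and some path from $\supp x$ meets $\supp s$ at its
last vertex only. Push a chip of $x$ along this path. Outside $\supp s$ we have
$y-x=sM\geq 0$, so the same firings can be made in $y$, leaving $y-x$ unchanged.

We may therefore assume that $x$ contains some $k\in\supp s$. Firing $k$ in $x$
alone replaces $s$ by $s-k$, which completes the induction.
\end{proof}

\section{Row equivalence}

In this section we fix a subset $W=K\sqcup D$ of $V$, and consider matrices over
$\Z_+$ for which $W$ and $D$ are closed. Put $\one=\sum_{w\in W}w$. Let $L_K$ and
$L_D$ be the submatrices of $L$ formed by the rows in $K$ and in $D$; these rows
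are supported in $W$.

\begin{de}\label{defs}
Matrices $M,M'$ are \emph{$K$-equivalent} if they have the same rows outside $K$
and
\[
L'_K=UL_K+EL_D
\]
for integer matrices $U,E$ with $\det U=1$. A matrix $M$ \emph{branches in $K$}
if there is $u\in K$ such that
\begin{enumerate}
\item[(a)] $u$ has edges to two different vertices of $K$;
\item[(b)] $u$ is reachable from every vertex of $K$;
\item[(c)] every vertex of $W$ is contained in some vector $x\approx_W u$.
\end{enumerate}
\end{de}

\begin{thm}\label{rowthm}
If $M$ and $M'$ are $K$-equivalent and both branch in $K$, then $M\sim M'$.
\end{thm}

By a \emph{$K$-move} we mean replacing a row $M_i$, $i\in K$, by a vector
$x\approx_{W\setminus\{i\}}M_i$. A $K$-move preserves the flow equivalence class
(Lemma \ref{move}), the $K$-equivalence class, and the relation $\approx_W$.
So Theorem \ref{rowthm} follows from the next two lemmas.

\begin{lem}\label{positive}
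If $M$ branches in $K$, then by $K$-moves we can arrange that $L_i\geq 2\cdot\one$
for all $i\in K$.
\end{lem}

\begin{proof}
We keep the name $M$ for the matrix as it changes. By (a), $M_u\geq v+v'$ for some
$v,v'\in K$ with $v\neq u$. In row $u$, push $v'$ along a shortest path to $u$.
Now $M_u\geq u+v$, and in particular $L_u\geq 0$. For each other $i\in K$ in turn,
take a shortest path $i\to i_1\to\cdots\to u$, and in row $i$ push $i_1$ along it
to $u$. These are $K$-moves, and each of them preserves (b). Afterwards every
row in $K$ contains $u$.

Fire $u$ twice in row $v$. Then $M_v\geq u+2L_u\geq M_u+v$. So the vector $g=L_v$
satisfies $g\geq M_u\geq u+v$, and each of $u,v,M_u,M_v$ is at most $2g$.

Put $W_0=W\setminus\{u,v\}$. Call $x\in\Z_+^V$ \emph{small} if
$x\leq y\approx_{W_0}ng$ for some $y$ and some $n\geq 1$. A sum is small exactly
when its summands are, and smallness is invariant under $\approx_{W_0}$. Because
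$u,v,M_u,M_v$ are small, it is invariant under $\approx_W$ as well. By (c), every
vertex of $W$ is then small. Hence $ng\approx_{W_0}y\geq 3\cdot\one$ for some $n$
and $y$.

In row $u$, fire $v$ a total of $n$ times, which adds $ng$, and then replace $ng$
by $y$. Now $L_u\geq 3\cdot\one$. Finally, fire $u$ once in every other row in
$K$.
\end{proof}

\begin{lem}\label{ones}
Suppose $M,M'$ are $K$-equivalent, with $L_i\geq 2\cdot\one$ and
$L'_i\geq 2\cdot\one$ for all $i\in K$. Then $M\sim M'$.
\end{lem}

\begin{proof}
Fix $p\in K$, take a new vertex $z$, and set $\rho=\one+z$. Write $\bar p=z$, and
$\bar\imath=i$ for the other $i\in K$. Given any integer $K\times W$ matrix $C$ and
any $n\in\Z^K$, define a matrix $P=P(C,n)$ on $V\cup\{z\}$ by
\[
(P-I)_p=\rho,\qquad
(P-I)_{\bar\imath}=C_i+n_i\rho\ \ (i\in K),\qquad
P_j=M_j\ \ (j\in V\setminus K).
\]
Call $n$ \emph{admissible} for $C$ if $P\geq 0$ and every row $P_{\bar\imath}$
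contains $p$. This holds whenever all the $n_i$ are large. Firing $p$ in row
$\bar\imath$ just raises $n_i$ by one. So all admissible $n$ give the same flow
equivalence class, which we denote by $[C]$.

When the $n_i$ are large, each row $P_{\bar\imath}$ contains every vertex of
$W\cup\{z\}$. For $j\in K\setminus\{i\}$, firing $\bar\jmath$ in row $\bar\imath$ adds
$C_j$ to $C_i$, and $n_j$ to $n_i$. For $d\in D$, firing $d$ in row $\bar\imath$
adds $L_d$ to $C_i$. Thus $[C]$ is unchanged by these operations on $C$, and
hence by their inverses. By (F3), $[L_K]=[L'_K]$.

It remains to see that $M$ lies in the class $[L_K]$; the same argument puts
$M'$ in $[L'_K]$. Adjoin $z$ to $M$, with no incoming edges and with row
$M_z=L_p-\one\geq\one$. Row $p$ is then $p+\one+M_z$, and reversing a firing of
$z$ turns it into $p+\rho$. Next, firing $p$ in row $z$ turns that row into
$(L_p-\one)+\rho=z+L_p$. We have reached $P(L_K,0)$, and $0$ is admissible for
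$L_K$.
\end{proof}

\section{The PSE equation on a common index set}

Suppose \eqref{se} holds, where $A$ and $B$ have disjoint index sets $V_A$ and
$V_B$. On $V=V_A\sqcup V_B$, define
\[
\hA=\begin{pmatrix}A&0\\S&0\end{pmatrix},\qquad
\hB=\begin{pmatrix}0&R\\0&B\end{pmatrix},\qquad
H=\hA+\hB=\begin{pmatrix}A&R\\S&B\end{pmatrix}.
\]
No edge of $\hA$ enters $V_B$, so $\sigma_{\hA}=\sigma_A$. Likewise
$\sigma_{\hB}=\sigma_B$. Rows of $A,B,R,S$ are regarded as vectors in $\Z^V$.

\begin{lem}\label{pselem}
The following equation holds over $\Z[t]$:
\begin{equation}\label{pse}
\begin{pmatrix}I+tA+\dots+(tA)^{\ell-1}&-R\\ t^\ell S&I-tB\end{pmatrix}
\begin{pmatrix}tA-I&0\\ t^\ell S&-I\end{pmatrix}
=\begin{pmatrix}-I&R\\0&tB-I\end{pmatrix}.
\end{equation}
Its first factor $Q(t)$ has determinant $1$, and $Q(1)(\hA-I)=\hB-I$.
\end{lem}

\begin{proof}
In the product, the upper left block is $t^\ell A^\ell-I-t^\ell RS=-I$, the lower
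left block is $t^{\ell+1}(SA-BS)=0$, and the other two are as stated. Taking
determinants gives $\det Q(t)\det(I-tA)=\det(I-tB)$. So $\det(I-tA)$ divides
$\det(I-tB)$, and by symmetry the reverse holds. Both have constant term $1$,
so they are equal and $\det Q(t)=1$. For the last claim, put $t=1$.
\end{proof}

\begin{lem}\label{same}
Let $W$ be closed for $H$, and suppose every edge of $H$ leaving $v$ ends in $W$.
Then $\hA_v\approx_W\hB_v$, whether firing is defined by $\hA$ or by $\hB$.
Consequently $\hA$ and $\hB$ define the same relation $\approx_W$.
\end{lem}

\begin{proof}
By symmetry we may fire with $\hA$. By \eqref{se} and \eqref{fireall},
\begin{align*}
R_v&\approx_W R_vS=A_vA^{\ell-1}\approx_W A_v &&\text{if } v\in V_A,\\
B_v&\approx_W B_vS=S_vA\approx_W S_v &&\text{if } v\in V_B.
\end{align*}
The last claim follows by letting $v$ range over $W$.
\end{proof}

For a component $K$ of $H$, put $K_A=K\cap V_A$ and $K_B=K\cap V_B$. Let
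$A_K,B_K,R_K,S_K$ be the restrictions of $A,B,R,S$ to rows and columns in $K$.

\begin{lem}\label{component}
Suppose the component $K$ contains a cycle. Then $K_A$ and $K_B$ are nonempty,
the four restricted matrices satisfy \eqref{se}, $A_K$ and $B_K$ are
irreducible, and $R_K$ and $S_K$ have no zero row or column. If $A_K$ or $B_K$ is
a permutation matrix, then all four are.
\end{lem}

\begin{proof}
By \eqref{se}, a product of factors $A,B,R,S$ which starts and ends in $V_A$ is a
positive power of $A$. So two vertices of $V_A$ joined by a path of positive
length in $H$ are joined by such a path in $A$. The same holds for $B$. If, say,
$a\in K_A$, then $A^n(a,a)>0$ for some $n\geq1$, so $(RS)^n(a,a)>0$ and $K$ meets
$V_B$. A path of $H$ between vertices of $K$ stays in $K$. Hence $A_K$ and $B_K$
are irreducible and the equations \eqref{se} restrict to $K$. The products
$R_KS_K$ and $S_KR_K$, being powers of irreducible matrices, have no zero row or
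column, so neither do $R_K$ and $S_K$.

If $A_K$ is a permutation matrix, then all row and column sums of $R_KS_K$ equal
$1$. As $R_K$ and $S_K$ have no zero row or column, all their row and column sums
equal $1$ too. So they are permutation matrices, and so is
$B_K=R_K^{-1}A_KR_K$. The other case is symmetric.
\end{proof}

\section{From shift equivalence to flow equivalence}

\begin{proof}[Proof of Theorem \ref{main}]
By (F2) we may assume that $A$ and $B$ are zero-one matrices. We must show that
$\hA\sim\hB$. List the components of $H$ so that no edge leads from a component
to an earlier one. Starting from $\hA$, go through the list, at each step
replacing the rows in one component by the corresponding rows of $\hB$. It
suffices to show that a single step preserves the flow equivalence class.

Let $M$ and $M'$ be the matrices before and after the step at the component $K$.
Let $W$ be the set of vertices reachable from $K$ in $H$, and $D=W\setminus K$.
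Both sets are closed for $H$, hence for $M$ and $M'$. In $W$, the rows of $M$ are
those of $\hA$. The rows of $M'$ are those of $\hB$ in $K$ and those of $\hA$ in
$D$. By Lemma \ref{same}, applied to $D$ and to $W$, the four matrices
$M,M',\hA,\hB$ define the same relations $\approx_D$ and $\approx_W$. By Lemma
\ref{component}, there are three cases.

\medskip\noindent
\textbf{Case 1: $K$ contains no cycle.} Here $K=\{v\}$, and every edge of $H$
leaving $v$ ends in $D$. Lemma \ref{same} gives $M_v\approx_D M'_v$, so $M\sim M'$
by Lemma \ref{move}.

\medskip\noindent
\textbf{Case 2: $A_K$ and $B_K$ are irreducible and are not permutation
matrices.} We apply Theorem \ref{rowthm}. The rows of $Q(1)$ in $K$ are supported
in $W$, so the equation $Q(1)(\hA-I)=\hB-I$ gives
\[
L'_K=UL_K+EL_D,
\]
where $U$ and $E$ are the $K\times K$ and $K\times D$ blocks of $Q(1)$. Now $U$ is
the matrix $Q(1)$ of the shift equivalence $(R_K,S_K)$ from $A_K$ to $B_K$, so
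$\det U=1$ by Lemma \ref{pselem}. Thus $M$ and $M'$ are $K$-equivalent.

Since $A_K$ is an irreducible zero-one matrix and not a permutation matrix, some
$u\in K_A$ satisfies condition (a) of Definition \ref{defs} for $M$. Condition
(b) holds because $A_K$ is irreducible and $S_K$ has no zero row. For $v\in W$ we
have both $v\approx_W\hA_v$ and $v\approx_W\hB_v$, so up to $\approx_W$ a chip can
be pushed along any path of $H$ in $W$. This gives (c). So $M$ branches in $K$,
and in the same way so does $M'$, with $u\in K_B$. Therefore $M\sim M'$.

\medskip\noindent
\textbf{Case 3: $A_K$ and $B_K$ are cyclic permutation matrices.} Then $R_K$ and
$S_K$ are permutation matrices too. Let $X$, $Y$ and $s$ be the restrictions to
$D$ of the vectors
\[
\sum_{i\in K_A}A_i,\qquad \sum_{i\in K_B}B_i,\qquad \sum_{i\in K_B}S_i,
\]
respectively. So $X$ and $Y$ count the edges leaving the two cycles.

We first compare $X$ with $Y$. If $s(w)>0$, then $A^\ell=RS$ has a nonzero entry
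$(i,w)$ with $i\in K_A$. A path of $A$ from $i$ to $w$ enters $D$ at a vertex of
$\supp X$. Hence every vertex of $\supp s$ is reachable from $\supp X$ by a path
of $M$ inside $D$. Next, add the rows in $K_B$ of the equation $SA=BS$ and
restrict to $D$. This gives $X+sA=s+YS$, that is, $YS=X+sL$. By Lemma \ref{state}
and \eqref{fireall},
\[
X\approx_D YS\approx_D Y.
\]

Now we shrink both cycles to loops. Fix $b\in K_B$ and write $S_b=a+r$, with
$a\in K_A$ and $0\leq r\leq s$. Consider a row $M_i=M'_i$ with $i\notin W$. Firing
with $M'$, push each of its chips in $K$ to $b$. As $b\approx_W a+r$, we get
\[
M_i\ \approx_W\ x_i+n_ib\ \approx_W\ x_i+n_i(a+r),
\]
where $n_i\in\Z_+$ and $x_i\geq 0$ has no chips in $K$. Using Lemma \ref{move}(1),
make the following changes.
\begin{itemize}
\item In $M$, replace each row $i\notin W$ by $x_i+n_i(a+r)$. In row $a$, push the
chip in $K$ around the cycle to $a$, so that this row becomes $a+X$.
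\item In $M'$, replace each row $i\notin W$ by $x_i+n_ib$. In row $b$, push the
chip in $K$ around the cycle to $b$, obtaining $b+Y$, and replace this by $b+X$.
\end{itemize}
In the first matrix, $K\setminus\{a\}$ now contains no cycle and receives no edge
from its complement, so we may delete it. Likewise delete $K\setminus\{b\}$ from
the second, and rename $b$ as $a$. We obtain matrices $N\sim M$ and $N'\sim M'$
with the same rows in $D$, with $N_a=N'_a=a+X$, and with
\[
N_i=N'_i+n_ir\qquad(i\notin W).
\]

Column $a$ of $N'-I$ has entry $n_i$ in each row $i\notin W$, and is zero
elsewhere. Let $w$ be a chip of $r$. In row $a$, push a chip of $X$ to $w$, so that
there is an edge from $a$ to $w$. Add column $a$ to column $w$, by Lemma
\ref{move}(2), and then undo the push. The net effect is to add $n_iw$ to each
row $i\notin W$. Doing this for every chip of $r$ turns $N'$ into $N$. Hence
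$M\sim M'$ in this case as well.
\end{proof}

\begin{rem}
Boyle reports an observation of Brix \cite[Section 6]{Boyle24}: when there are
cycle components, a shift equivalence over $\Z$ which respects the components
need not give a flow equivalence. So a proof has to use the nonnegativity of
$R$ and $S$ at the cycles. Case 3 does so when it takes $R_K,S_K$ to be
permutation matrices and $s$ to be a collection of chips reachable from $X$.
\end{rem}

\begin{rem}
Every step above is effective. From matrices satisfying \eqref{se}, the proof
produces an explicit finite chain of moves from $\sigma_A$ to $\sigma_B$. The
moves are passage to the 2-block presentation, those of Lemma \ref{move}, and
the addition or deletion of vertices which lie on no bi-infinite path.
\end{rem}

\end{document}
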